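\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\def\arctanh{\mathrm{arctanh}}
\def\O{{\cal O}}
\newcounter{theremark}
\newcommand{\rem}{\par\refstepcounter{theremark}\textbf{Remark \arabic{theremark}.} }

\title{Uniform elementary approximations for the first incomplete elliptic integral and their best possible rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{13cm}{
\small\textbf{Abstract.} We expand Legendre's first incomplete elliptic integral $F(\lambda,k)$ in an alternating series of elementary functions which converges geometrically and uniformly on the unit square, right up to the logarithmic singularity. The relative error after $N$ terms is at most $\kappa_N\rho^N$, where $\rho\leq\min\{(2-\sqrt3)^3,\,k(1-k)\lambda^4/8\}$ and the constant $\kappa_N<1$ is sharp. The first omitted term gives the error to within two percent. A companion series is asymptotic as $\lambda\to1$. These series improve the two expansions of Karp and Sitnik by an exponential factor at every interior point, and need no restriction on the way the singularity is approached. We then show that the best uniform approximation of the same shape has error of exact order $\sigma^N/N$, where $1/\sigma=209.9\ldots$, and that no fixed finite set of algebraic functions and logarithms, combined with rational coefficients, gives convergence faster than geometric in the degree.}
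\end{center}

\bigskip

Keywords: \emph{Incomplete elliptic integral, uniform expansion, two-sided error bound, Legendre function, best approximation}

\bigskip

MSC2020: 33E05, 33C75, 41A25, 41A60.

\bigskip

\paragraph{1. Introduction.}
This paper concerns Legendre's incomplete elliptic integral of the first kind
\begin{equation}\label{eq:F}
F(\lambda,k)=\int\limits_0^\lambda\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}}
\end{equation}
on the square $0\leq\lambda,k\leq1$. It is elementary on the sides $\lambda=0$, $k=0$ and $k=1$, equals the complete integral $K(k)$ on the side $\lambda=1$, and is logarithmically singular at the vertex $(1,1)$. We write $S$ for the closed square with this vertex removed, and put
\[
k'=\sqrt{1-k^2},\qquad p=\sqrt{1-\lambda^2},\qquad r=\sqrt{1-k^2\lambda^2},\qquad c_n=\frac{(1/2)_n}{n!},
\]
where $(a)_n=a(a+1)\cdots(a+n-1)$.

Closed form approximations to (\ref{eq:F}) have been sought by many authors. Y.L.\,Luke \cite{Luke1,Luke2} obtained them from Pad\'e approximants of the square root, and H.\,Van de Vel \cite{Vel} studied evaluation by series. At the singular vertex, B.C.\,Carlson and J.L.\,Gustafson \cite{CG} found a complete expansion with error bounds, which begins with
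\[
F(\lambda,k)=\lambda\ln\frac{4}{p+r}+\theta F(\lambda,k),\qquad 0<\theta<\frac{p^2+r^2}{4}.
\]
J.L.\,L\'opez \cite{Lopez} extended this to the other symmetric elliptic integrals. More recently B.\,Bujanda, J.L.\,L\'opez, P.J.\,Pagola and P.\,Palacios \cite{BLPP} gave elementary expansions of the symmetric integral $R_F$ that are uniform in one of its three variables.

The work closest to ours is that of D.\,Karp and S.M.\,Sitnik \cite{KS}, carried over to the integral of the second kind by D.\,Karp and Y.\,Zhang \cite{KZ}. It contains two expansions convergent for all $0<\lambda,k<1$. The first one \cite[Theorem~3]{KS} is elementary. Its $N$-th remainder, which we call $R_N^{\rm I}$, satisfies
\begin{equation}\label{eq:KS1}
\tfrac12c_{N+1}^2k'^{2N}g(\theta_{N+1})\leq-R_N^{\rm I}\leq\tfrac12c_{N+1}^2k'^{2N}g(\theta_N),\qquad \theta_N=\left(\frac{N+1/2}{N+1}\right)^2,
\end{equation}
where
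\[
g(\theta)=\frac{k'^2}{\lambda}\int\limits_0^{U}\frac{u\,du}{(1+\theta k'^2u)(1+u)\sqrt{1-u/U}},\qquad U=\frac{\lambda^2}{p^2}
\]
(the hypergeometric inequality behind (\ref{eq:KS1}) is proved in \cite{KS2}). The second one \cite[Theorem~4]{KS} contains $K(k)$, and its remainder $R_N^{\rm II}$ satisfies
\begin{equation}\label{eq:KS2}
\frac{c_Np^{2N}}{2NT}\int\limits_0^T\sqrt{\frac{t}{1+t}}\,dt\leq-R_N^{\rm II}\leq\frac{p^{2N+1}}{2N\lambda^2\sqrt{p^2+k'^2}},\qquad T=\frac{p^2}{k'^2}.
\end{equation}
Neither expansion converges uniformly at a geometric rate. The first is stated to be asymptotic as $k\to1$ under the condition that $(1-k)/(1-\lambda)$ stays bounded, and $R_N^{\rm I}\to-\infty$ when $\lambda\to1$ with $k<1$ fixed. Even if the better expansion is chosen at each point, the largest error decays no faster than a power of $N$ (Remark~\ref{rm:slow}).

One would like a single elementary series, free of side conditions, which converges uniformly on $S$, is asymptotic at all three sides where $F$ is elementary, and has sharp error bounds. Theorem~\ref{th:first} provides it. Its partial sums $F_N$ are alternately upper and lower bounds, and
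\[
|F-F_N|\leq\frac{c_N^2}{c_{2N}}\,\rho^NF,\qquad \rho\leq\min\left\{\frac{1}{51.98},\ \frac{k(1-k)\lambda^4}{8}\right\}.
\]
We know of no earlier series with these properties. Theorem~\ref{th:second} treats the fourth side, and Theorem~\ref{th:compare} compares both series with (\ref{eq:KS1}) and (\ref{eq:KS2}) point by point. We then ask how much further one can go. Theorem~\ref{th:best} gives the exact order of the best uniform approximation having the shape of $F_N$. Theorem~\ref{th:geom} rules out faster than geometric convergence in a much wider class, which contains the elementary approximations of \cite{KS}.

As in \cite{KS}, all our approximations are built from a fixed set of radicals and logarithms. Iterative methods, such as repeated Landen transformations or Carlson's duplication algorithm and the bounds derived from it \cite{Carlson70,Carlson95}, introduce new radicals at every step. They remain the natural choice for high precision computing, and can be combined with our series (Remark~\ref{rm:dupl}). The ingredients of our expansion are classical: one Landen transformation, a formula of Heine, and Parseval's identity for Legendre polynomials.

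\paragraph{2. Formulas of J.\,Landen and E.\,Heine revisited.}
This section puts two classical formulas in the form we need; short proofs are included. For $(\lambda,k)\in S$ define
\[
\varphi=\arcsin\lambda,\qquad\psi=\arcsin(k\lambda),\qquad\delta=\frac{\varphi-\psi}{2},
\]
\begin{equation}\label{eq:param}
\alpha=\tan\frac\varphi2\tan\frac\psi2,\qquad\beta=\tan^2\frac\delta2,\qquad\rho=\alpha\beta,\qquad\Lambda=\frac{(1+\beta)\sin(\varphi/2)}{2\cos(\psi/2)}.
\end{equation}
The quantities (\ref{eq:param}) are algebraic in $\lambda$ and $k$, and $0\leq\alpha,\beta<1$. In particular,
\begin{equation}\label{eq:alg}
\alpha=\frac{k\lambda^2}{(1+p)(1+r)},\qquad\tan\delta=\frac{(1-k)\lambda}{p+r}.
\end{equation}
For $-1<z<1$ put
\[
h_z(t)=\left(1+\frac{4zt^2}{(1-z)^2}\right)^{-1/2},\qquad J_n(z)=\int\limits_0^1\frac{t^n\,dt}{\sqrt{(1-t)(1-zt)}}.
\]
The first lemma is a version of the ascending Landen transformation.

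\begin{lemma}\label{lm:Landen}
For $(\lambda,k)\in S$,
\begin{equation}\label{eq:Landen}
F(\lambda,k)=\frac{4\Lambda}{(1-\alpha)(1+\beta)}\int\limits_0^1h_\alpha(t)h_{-\beta}(t)\,dt.
\end{equation}
\end{lemma}

\textbf{Proof.} By continuity we may take $0<\lambda,k<1$. Fix $k$, and put $\eta=(\varphi+\psi)/2$ and $\tau=\sin\varphi/\cos\eta$. From $(1-k)\sin\varphi=2\cos\eta\sin\delta$ and $\sin\varphi\sin\psi=\cos^2\delta-\cos^2\eta$ we get
\[
\tau=\frac{2\sin\delta}{1-k},\qquad 1+k\tau^2=\frac{\cos^2\delta}{\cos^2\eta},\qquad 1-\frac{(1-k)^2\tau^2}{4}=\cos^2\delta.
\]
Differentiation of $\sin\psi=k\sin\varphi$ gives $2\,d\delta=\sin2\delta\,d\varphi/(\sin\varphi\cos\psi)$. Therefore
\[
\frac{d\tau}{\sqrt{(1+k\tau^2)(1-(1-k)^2\tau^2/4)}}=\frac{2\cos\eta\,d\delta}{(1-k)\cos\delta}=\frac{d\varphi}{\cos\psi}=dF.
\]
Since $\cos\delta/\cos\eta=(1+\alpha)/(1-\alpha)$, we have $k\tau^2=4\alpha/(1-\alpha)^2$. Also $\sin^2\delta=4\beta/(1+\beta)^2$. Integrating from $0$ to $\tau$ and rescaling yields $F=\tau\int_0^1h_\alpha h_{-\beta}\,dt$. Finally, $1-\alpha=\cos\eta/(\cos\frac\varphi2\cos\frac\psi2)$, so $\tau$ is the factor in (\ref{eq:Landen}).~$\square$

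\begin{lemma}\label{lm:rho}
The following hold on $S$.

\emph{a)} $\rho\leq\rho_*:=(2-\sqrt3)^3=0.019237\ldots$, with equality at $(\lambda,k)=(1,1/2)$.

\emph{b)} $\displaystyle\rho\leq\frac{k(1-k)^2\lambda^4}{8(1-k\lambda)}\leq\frac{k(1-k)\lambda^4}{8}$.

\emph{c)} $\beta\leq(1-\alpha)^2/4$.
\end{lemma}

\textbf{Proof.} a) As $\varphi\leq\pi/2$, we have $\rho\leq\tan\frac\psi2\tan^2(\frac\pi8-\frac\psi4)$. This is a product of the tangents of three non-negative angles with sum $\pi/4$. The function $\ln\tan$ is concave on $(0,\pi/4]$, so the product is at most $\tan^3(\pi/12)=\rho_*$. Equality holds for $\varphi=\pi/2$, $\psi=\pi/6$.

b) By (\ref{eq:alg}) and $\beta\leq\frac14\tan^2\delta$ we have $\rho\leq k(1-k)^2\lambda^4/[4(1+r)r^2]$. Since $r+k\lambda\geq1$,
\[
(1+r)r^2=(1+r)(1+k\lambda)(1-k\lambda)\geq2(1-k\lambda).
\]

c) We have $2\sqrt\beta\leq\tan\delta\leq\tan(\frac\pi4-\frac\psi2)\leq1-\tan\frac\psi2\leq1-\alpha$.~$\square$

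The functions $J_n$ are Legendre functions of the second kind in disguise: for $0<z<1$ one has $z^{(n+1)/2}J_n(z)=Q_n\big((z^{1/2}+z^{-1/2})/2\big)$. In these terms the next lemma is a special case of Heine's expansion of the reciprocal distance in spheroidal harmonics (see \cite{Hobson}). As usual, $P_n$ is the Legendre polynomial.

\begin{lemma}\label{lm:Heine}
For $-1<z<1$ and every integer $m\geq0$,
\begin{equation}\label{eq:Heine}
\int\limits_0^1P_{2m}(t)h_z(t)\,dt=\frac{1-z}{2}\,c_m(-z)^mJ_{2m}(z).
\end{equation}
\end{lemma}

\textbf{Proof.} Both sides are analytic in $z$, so we may assume $|z|$ small. Put $a=4z/(1-z)^2$. Expand $h_z$ by the binomial theorem and use the standard moments
\[
\int\limits_0^1t^{2j}P_{2m}(t)\,dt=\frac{j(j-1)\cdots(j-m+1)}{2(j+1/2)_{m+1}}.
\]
The left side of (\ref{eq:Heine}) becomes
\[
\frac{[(1/2)_m]^2(-a)^m}{2(1/2)_{2m+1}}\,{_2F_1}(m+\tfrac12,m+\tfrac12;2m+\tfrac32;-a).
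\]
By the quadratic transformation \cite[15.3.28]{AS} and Euler's integral, this ${_2F_1}$ equals
\[
(1-z)^{2m+1}{_2F_1}(2m+1,\tfrac12;2m+\tfrac32;z)=(1-z)^{2m+1}\frac{(1/2)_{2m+1}}{(2m)!}J_{2m}(z).
\]
It remains to substitute $(2m)!=4^m(1/2)_m\,m!$.~$\square$

\paragraph{3. First asymptotic expansion.}
Define
\begin{equation}\label{eq:um}
u_m=u_m(\lambda,k)=\Lambda\,(4m+1)c_m^2\,\rho^mJ_{2m}(\alpha)J_{2m}(-\beta),\qquad\kappa_m=\frac{c_m^2}{c_{2m}}.
\end{equation}
Thus $\kappa_0=1$, $\kappa_1=2/3$, $\kappa_2=18/35$ and $\kappa_m\sim\sqrt{2/(\pi m)}$. The following lemma shows that the $u_m$ are elementary and decrease quickly.

\begin{lemma}\label{lm:terms}
\emph{a)} The functions $J_n$ are determined by
\begin{equation}\label{eq:rec}
(n+1)zJ_{n+1}=(n+\tfrac12)(1+z)J_n-nJ_{n-1}\quad(n\geq1),\qquad zJ_1=\tfrac12(1+z)J_0-1,
\end{equation}
and the starting values
\[
J_0(\alpha)=\frac{2\,\arctanh\sqrt\alpha}{\sqrt\alpha},\qquad J_0(-\beta)=\frac{\delta}{\sqrt\beta},
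\]
with limits understood at $z=0$.

\emph{b)} For $m\geq0$,
\begin{equation}\label{eq:ratio}
0\leq u_{m+1}\leq\rho\,\frac{\kappa_{m+1}}{\kappa_m}\frac{J_{2m+2}(\alpha)}{J_{2m}(\alpha)}\,u_m\leq\rho\,u_m.
\end{equation}

\emph{c)} $J_2(\alpha)\leq(1-\rho)J_0(\alpha)$.
\end{lemma}

\textbf{Proof.} a) Integrate the derivative of $t^n\sqrt{(1-t)(1-zt)}$ over $[0,1]$. The starting values are elementary integrals.

b) The beta integral gives
\begin{equation}\label{eq:J0}
(4m+1)c_m^2J_{2m}(0)=2\kappa_m.
\end{equation}
Apply Chebyshev's integral inequality, with weight $t^{2m}(1-t)^{-1/2}$, to the increasing function $t^2$ and the non-increasing function $(1+\beta t)^{-1/2}$. It gives
\[
\frac{J_{2m+2}(-\beta)}{J_{2m}(-\beta)}\leq\frac{J_{2m+2}(0)}{J_{2m}(0)},
\]
which together with (\ref{eq:J0}) is the middle inequality in (\ref{eq:ratio}). The last one holds because $J_n(\alpha)$ decreases in $n$ and
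\[
\frac{\kappa_{m+1}}{\kappa_m}=\frac{16m^3+24m^2+12m+2}{16m^3+32m^2+19m+3}<1.
\]

c) We have $J_0(\alpha)-J_2(\alpha)\geq\int_0^1(1+t)\sqrt{1-t}\,dt=14/15$. On the other hand $J_0(\alpha)\leq2/\sqrt{1-\alpha}$, so $\rho J_0(\alpha)\leq1/2$ by Lemma~\ref{lm:rho}c.~$\square$

We can now state the main expansion.

\begin{theo}\label{th:first}
For every $(\lambda,k)\in S$ and every integer $N\geq1$,
\begin{equation}\label{eq:first}
F(\lambda,k)=F_N(\lambda,k)+R_N(\lambda,k),\qquad F_N=\sum_{m=0}^{N-1}(-1)^mu_m,
\end{equation}
where
\begin{equation}\label{eq:err}
(1-\rho)u_N\leq(-1)^NR_N\leq u_N\leq\kappa_N\rho^NF(\lambda,k)
\end{equation}
and $\rho\leq\min\{\rho_*,\,k(1-k)\lambda^4/8\}$. The absolute error satisfies $|R_N|\leq\kappa_N\rho^{N-1}/8$. The constant $\kappa_N$ in \emph{(\ref{eq:err})} is best possible: $|R_N|/(\rho^NF)\to\kappa_N$ as $(\lambda,k)\to(1,1)$ with $k<1$.
\end{theo}

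\rem Both the relative and the absolute error tend to zero geometrically and uniformly on $S$. The expansion is asymptotic as $k\to1$ and as $k\to0$, uniformly in $\lambda$, and as $\lambda\to0$, uniformly in $k$. No condition on $(1-k)/(1-\lambda)$ is needed. At $\lambda=0$ the order of contact grows with $N$, which is not the case for the first expansion of \cite{KS}.

\rem The two bounds for $(-1)^NR_N$ in (\ref{eq:err}) differ by less than two percent everywhere, and their ratio tends to one at each of the three sides just named.

\textbf{Proof.} The polynomials $\sqrt{4m+1}\,P_{2m}$ form an orthonormal basis of $L^2(0,1)$. Parseval's identity and Lemma~\ref{lm:Heine} give
\[
\int\limits_0^1h_\alpha h_{-\beta}\,dt=\frac{(1-\alpha)(1+\beta)}{4}\sum_{m=0}^\infty(4m+1)c_m^2(-\alpha\beta)^mJ_{2m}(\alpha)J_{2m}(-\beta).
\]
By Lemma~\ref{lm:Landen} this means $F=\sum_{m\geq0}(-1)^mu_m$. The terms decrease by (\ref{eq:ratio}), so $(-1)^NR_N$ lies between $u_N-u_{N+1}\geq(1-\rho)u_N$ and $u_N$. For $N=0$ the same argument gives
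\begin{equation}\label{eq:u0}
(1-\rho)u_0\leq F\leq u_0.
\end{equation}
Iterating (\ref{eq:ratio}) and then using Lemma~\ref{lm:terms}c, we find for $N\geq1$
\[
u_N\leq\kappa_N\rho^N\frac{J_{2N}(\alpha)}{J_0(\alpha)}\,u_0\leq\kappa_N\rho^N(1-\rho)u_0\leq\kappa_N\rho^NF.
\]
This proves (\ref{eq:err}). The bound for $\rho$ is Lemma~\ref{lm:rho}.

For $k=1$ we have $\rho=0$. For $k<1$ the estimates $K(k)\leq\pi/(2k')$ and $1-k\leq k'^2$ give
\begin{equation}\label{eq:kK}
k(1-k)K(k)\leq\frac{\pi}{2}kk'<1.
\end{equation}
Hence $\rho F\leq1/8$, and the bound for the absolute error follows.

Finally, let $(\lambda,k)\to(1,1)$, so that $\alpha\to1$ and $\beta\to0$. Then $J_0(\alpha)\to\infty$, while
\[
0\leq J_0(\alpha)-J_{2N}(\alpha)\leq\int\limits_0^1\frac{1-t^{2N}}{1-t}\,dt\leq2N.
\]
By (\ref{eq:J0}) it follows that $u_N/(\rho^Nu_0)\to\kappa_N$. Moreover $|R_N|/u_N\to1$ and $F/u_0\to1$ by (\ref{eq:err}) and (\ref{eq:u0}).~$\square$

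\paragraph{4. Second asymptotic expansion.}
Near the side $\lambda=1$ we allow the complete integral to appear, as in \cite{KS}. For $k<1$ put $\tilde\lambda=p/r$. A tilde over any quantity from (\ref{eq:param}), (\ref{eq:alg}) or (\ref{eq:um}) means that it is evaluated at $(\tilde\lambda,k)$.

\begin{theo}\label{th:second}
For $0\leq\lambda\leq1$, $0\leq k<1$ and every integer $N\geq1$,
\begin{equation}\label{eq:second}
F(\lambda,k)=K(k)-\sum_{m=0}^{N-1}(-1)^m\tilde u_m+\tilde R_N(\lambda,k),
\end{equation}
where
\[
(1-\tilde\rho)\tilde u_N\leq(-1)^{N+1}\tilde R_N\leq\tilde u_N\leq\kappa_N\tilde\rho^N\big(K(k)-F(\lambda,k)\big),
\]
$\tilde\rho\leq\rho_*$, and
\begin{equation}\label{eq:rhotilde}
\tilde\rho\leq\frac{k(1-k)(1-\lambda)^2}{8(1-k^2\lambda^2)}\leq\frac{k(1-k)(1-\lambda)}{8}.
\end{equation}
\end{theo}

\rem At the singular vertex $\tilde\rho$ vanishes to second order, whatever the direction of approach. The better of (\ref{eq:first}) and (\ref{eq:second}) has error at most
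\[
\kappa_NK(k)\left[\tfrac18k(1-k)\min\{\lambda^4,1-\lambda\}\right]^N,
\]
which tends to zero on the entire boundary of the square.

\textbf{Proof.} The substitution $s^2=(1-t^2)/(1-k^2t^2)$ in the integral over $[\lambda,1]$ gives the classical relation $K(k)-F(\lambda,k)=F(\tilde\lambda,k)$. Thus everything except (\ref{eq:rhotilde}) is Theorem~\ref{th:first} at the point $(\tilde\lambda,k)$. There the roles of $p$ and $r$ are played by $k'\lambda/r$ and $k'/r$, so (\ref{eq:alg}) yields
\[
\tilde\alpha\leq\frac{kp^2}{(1+k')r^2},\qquad4\tilde\beta\leq\tan^2\tilde\delta=\frac{(1-k)(1-\lambda)}{(1+k)(1+\lambda)}.
\]
Multiply these, and use $(1+k)(1+k')\geq2$ and $r^2\geq1-\lambda$.~$\square$

We now compare our remainders with the actual remainders of \cite{KS}. The first approximation of order $N$ in \cite{KS} is a sum of $N+1$ logarithmic terms and $N$ further terms, and we set it against $F_{N+1}$. In the second comparison both sums have $N$ terms.

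\begin{theo}\label{th:compare}
For all $0<\lambda,k<1$ and $N\geq1$,
\[
|R_{N+1}|\leq\frac34\,\frac{\sqrt N}{16^{N}}\,|R_N^{\rm I}|,\qquad|\tilde R_N|\leq\frac34\,\frac{N}{32^{N-1}}\,|R_N^{\rm II}|.
\]
\end{theo}

\textbf{Proof.} In $g(\theta)$ put $u=Us$. Since $\theta\leq1$ and $p^2+k'^2\lambda^2=r^2$,
\[
g(\theta)\geq k'^2\lambda^3\int\limits_0^1\frac{s\,ds}{(p^2+k'^2\lambda^2s)(p^2+\lambda^2s)\sqrt{1-s}}\geq\frac{4k'^2\lambda^3}{3r^2}.
\]
In (\ref{eq:KS2}) use $t/(1+t)\geq t/(1+T)$ and $T/(1+T)\geq p^2/(2r^2)$. We obtain
\begin{equation}\label{eq:KSlow}
|R_N^{\rm I}|\geq\frac{2c_{N+1}^2k'^{2N+2}\lambda^3}{3r^2},\qquad|R_N^{\rm II}|\geq\frac{c_Np^{2N+1}}{3\sqrt2\,Nr}.
\end{equation}
The sequence $\sqrt n\,c_n$ increases, so $c_n\geq1/(2\sqrt n)$ and $c_n\leq\sqrt2\,c_{2n}$ for $n\geq1$.

Lemma~\ref{lm:rho}b gives $\rho\leq k'^2/16$ and $\rho\leq k(1-k)k'^2\lambda^4/(8r^2)$. By (\ref{eq:kK}), the latter implies $\rho F\leq k'^2\lambda^3/(8r^2)$. Hence
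\[
\frac{|R_{N+1}|}{|R_N^{\rm I}|}\leq\frac{3}{16\,c_{2N+2}}\,16^{-N}\leq\frac38\sqrt{2N+2}\;16^{-N}\leq\frac34\sqrt N\,16^{-N}.
\]
Next, (\ref{eq:rhotilde}) gives $\tilde\rho\leq k(1-k)p^2/8\leq p^2/32$. Convexity in the first variable gives $F(\tilde\lambda,k)\leq\tilde\lambda K(k)$, so $\tilde\rho F(\tilde\lambda,k)\leq p^3/(8r)$. Hence
\[
\frac{|\tilde R_N|}{|R_N^{\rm II}|}\leq\frac{3\sqrt2}{8}\,\frac{c_N}{c_{2N}}\,N\,32^{1-N}\leq\frac34N\,32^{1-N}.~~\square
\]

\rem\label{rm:slow} At $\lambda=k=N^{-1/2}$, $N\geq2$, both lower bounds in (\ref{eq:KSlow}) exceed a constant multiple of $N^{-5/2}$. This justifies the claim made in the introduction.

\paragraph{5. Best possible rate of convergence.}
We first describe the shape of $F_N$. Put $y_n=\beta^{(n+1)/2}J_n(-\beta)$. Then (\ref{eq:rec}) becomes
\[
y_0=\delta,\qquad y_1=1-\delta\cot\delta,\qquad(n+1)y_{n+1}=ny_{n-1}-(2n+1)y_n\cot\delta.
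\]
Thus $y_{2j}=A_j(\cot^2\delta)\,\delta+B_j(\cot^2\delta)\cot\delta$ with polynomials $A_j$ of exact degree $j$ and $B_j$ of degree less than $j$. Also
\begin{equation}\label{eq:y}
\Lambda\beta^jJ_{2j}(-\beta)=\frac{\sin(\varphi/2)}{\cos(\psi/2)\sin\delta}\,y_{2j}.
\end{equation}
Consequently $F_N$ belongs to the class ${\cal A}_N$ of all functions
\begin{equation}\label{eq:class}
\Phi=\frac{\sin(\varphi/2)}{\cos(\psi/2)\sin\delta}\left[A(\cot^2\delta)\,\delta+B(\cot^2\delta)\cot\delta\right],\qquad\deg A<N,\quad\deg B<N-1,
\end{equation}
where the coefficients of the polynomials $A$ and $B$ are \emph{arbitrary} real functions of $\alpha$, elementary or not. Define
\[
{\cal E}_N=\inf_{\Phi\in{\cal A}_N}\ \sup_{0<\lambda,k<1}\left|\frac{\Phi}{F}-1\right|,\qquad\chi(x)=\frac{\sqrt{1+x}-1}{\sqrt{1+x}+1},\qquad\sigma=\chi(\rho_*)=0.004763\ldots
\]

\begin{theo}\label{th:best}
There is an absolute constant $C_0>0$ such that for all $N\geq1$
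\begin{equation}\label{eq:best}
C_0\,\frac{\sigma^N}{N}\leq{\cal E}_N\leq34\,\frac{\sigma^N}{N}.
\end{equation}
The upper bound is achieved by an elementary function $\sum_{m<N}(-1)^mw_{m,N}u_m$, where the $w_{m,N}$ are numerical constants and $w_{0,N}=1$.
\end{theo}

\rem Rescaling the terms of (\ref{eq:first}) by constants thus improves the uniform ratio from $1/51.98\ldots$ to $1/209.9\ldots$ and keeps the approximation exact on the three elementary sides. Nothing more can be gained within ${\cal A}_N$, apart from a constant factor.

\textbf{Proof.} We shall use the Fourier series
\begin{equation}\label{eq:cheb}
\frac{1}{1+zs}=\frac{1}{\sqrt{1+\rho_*s}}\Big(1+2\sum_{n=1}^\infty[-\chi(\rho_*s)]^n\cos n\theta\Big),\qquad z=\rho_*\cos^2\frac\theta2,\quad0\leq s\leq1.
\end{equation}
Since $x\chi'(x)/\chi(x)=(1+x)^{-1/2}$ lies between $1/2$ and $1$ for $0<x\leq\rho_*$, we have
\begin{equation}\label{eq:chi}
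s\,\sigma\leq\chi(\rho_*s)\leq\sqrt s\,\sigma.
\end{equation}
Let $\mu$ be the distribution of a product of two independent arcsine variables on $[0,1]$. Its moments are
\[
\int s^a\,d\mu(s)=\frac{\Gamma(a+1/2)^2}{\pi\,\Gamma(a+1)^2}\leq\frac{1}{\pi a}\qquad(a>0),
\]
the inequality coming from logarithmic convexity of $\Gamma$. For an integer $a=m$ the moment equals $c_m^2$.

1. \emph{An operator bound.} For $f\in C^1[0,\rho_*]$ put
\[
Lf=\int\limits_0^1\!\!\int\limits_0^1\frac{\big(f(z)+4zf'(z)\big)\big|_{z=\rho s^2t^2}\,ds\,dt}{\sqrt{(1-s)(1-\alpha s)(1-t)(1+\beta t)}}.
\]
Then $\Lambda L[c_m^2z^m]=u_m$. Replace $t$ by $v=st$ and then put $s=v\cos^2\theta+\sin^2\theta$. The result is
\[
Lf=2\int\limits_0^1\Omega(v)\frac{d}{dv}\left[\sqrt v\,f(\rho v^2)\right]dv,\qquad\Omega(v)=2\int\limits_0^{\pi/2}\frac{d\theta}{\sqrt{(1-\alpha s)(\beta+s/v)}}.
\]
For fixed $\theta$, $s$ increases and $s/v$ decreases with $v$. So $\Omega$ is positive and increasing, and the second mean value theorem gives
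\begin{equation}\label{eq:L}
|Lf|\leq4\Omega(1)\max_{[0,\rho]}|f|=\frac{4\pi}{\sqrt{(1-\alpha)(1+\beta)}}\max_{[0,\rho]}|f|.
\end{equation}

2. \emph{The upper bound.} Let $H(z)=\int s(1+zs)^{-1}d\mu(s)$. Then $1-zH(z)=\sum c_m^2(-z)^m$, so $F=\Lambda L[1-zH]$ by Theorem~\ref{th:first}. Multiply (\ref{eq:cheb}) by $s$, integrate against $\mu$, and let $H_N$ be the sum of the harmonics of order less than $N-1$ (so $H_1=0$). This is a polynomial in $z$ of degree less than $N-1$. By (\ref{eq:chi}),
\[
\max_{[0,\rho_*]}|H-H_N|\leq2\sum_{n\geq N-1}\sigma^n\int s^{n/2+1}d\mu(s)\leq\frac{4\sigma^{N-1}}{\pi(1-\sigma)(N+1)}.
\]
Define the constants by $1-zH_N(z)=\sum_{m<N}w_{m,N}c_m^2(-z)^m$, and put
\[
\Phi=\Lambda L[1-zH_N]=\sum_{m<N}(-1)^mw_{m,N}u_m.
\]
From (\ref{eq:u0}) we have $F\geq4\Lambda(1-\rho)/\sqrt{1+\beta}$. Applying (\ref{eq:L}) to $f=z(H-H_N)$ we get
\[
\left|\frac\Phi F-1\right|\leq\frac{\rho}{\sqrt{1-\alpha}}\cdot\frac{4\sigma^{N-1}}{(1-\rho_*)(1-\sigma)(N+1)}.
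\]
The first factor is at most $2\rho_*$. This is clear for $\alpha\leq3/4$, while for $\alpha>3/4$ the factor is at most $1/32$ by Lemma~\ref{lm:rho}c. As $\rho_*<4.04\,\sigma$, the upper bound in (\ref{eq:best}) follows.

3. \emph{Restriction to a curve.} Let $\Phi\in{\cal A}_N$ have relative error at most $\varepsilon<\infty$. All constants implied by $\O$ below are absolute. Consider the curve $\alpha=\alpha_*:=2-\sqrt3$ in the open square. Along it $\delta$ runs over $(0,\pi/6)$, so $x=\sqrt\beta$ runs over $(0,\alpha_*)$, and the coefficients in (\ref{eq:class}) are constant.

Subtracting a combination of $y_0,y_2,\ldots,y_{2N-2}$ from the bracket in (\ref{eq:class}), we can cancel the polynomial $A$. What remains is an odd polynomial in $\cot\delta$. It must vanish identically, because $\Phi$ stays bounded as $\delta\to0$. By (\ref{eq:y}), $\Phi/\Lambda$ is therefore a combination of the functions $\beta^jJ_{2j}(-\beta)$, $j<N$. Hence on the curve
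\[
V(x):=\frac{F-\Phi}{\Lambda}=\int\limits_0^1\frac{e(x^2t^2)\,dt}{\sqrt{(1-t)(1+x^2t)}},\qquad e(z)=\sum_{m=0}^\infty(4m+1)c_m^2J_{2m}(\alpha_*)(-\alpha_*z)^m-q(z),
\]
where $q$ is a polynomial of degree less than $N$. By (\ref{eq:u0}), $|V(x)|\leq2J_0(\alpha_*)\varepsilon$.

4. \emph{Abel inversion.} With $\xi(v)=1/v-v$, the last integral can be written as
\[
xV(x)=\int\limits_0^x\frac{e(v^2)\,dv}{\sqrt{v\,(\xi(v)-\xi(x))}}.
\]
Insert this in $\int_0^xvV(v)|\xi'(v)|(\xi(v)-\xi(x))^{-1/2}dv$ and change the order of integration. The inner integral equals $\pi$, and we arrive at
\[
M(x):=\frac{1}{2\sqrt x}\int\limits_0^x\frac{e(v^2)}{\sqrt v}\,dv=\frac1{2\pi}\int\limits_0^x(1+v^2)V(v)W(x,v)\,dv,\qquad W(x,v)=\frac{1}{\sqrt{v(x-v)(1+xv)}}.
\]
The kernel $W$ decreases in $x$. Its integral
\[
I(x)=\int\limits_0^xW(x,v)\,dv=\int\limits_0^1\frac{dt}{\sqrt{t(1-t)(1+x^2t)}}
\]
is bounded and Lipschitz. So $M=\O(\varepsilon)$, and for $0<x_1<x_2<\alpha_*$
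\[
|M(x_2)-M(x_1)|\leq\O(\varepsilon)\Big(I(x_1)-I(x_2)+2\int\limits_{x_1}^{x_2}W(x_2,v)\,dv\Big)=\O(\varepsilon)\sqrt{\frac{x_2-x_1}{x_2}}.
\]
It follows that $x^2M(x)$ is H\"older continuous of order $1/2$ on $[0,\alpha_*]$ with constant $\O(\varepsilon)$. Put $x=\alpha_*|\cos(\theta/2)|$ and let $a_n$ be the coefficient of $\cos n\theta$ in the Fourier series of $x^2M(x)$. The usual estimate for H\"older functions gives
\begin{equation}\label{eq:holder}
a_{N+1}=\O(\varepsilon N^{-1/2}).
\end{equation}

5. \emph{The lower bound.} The passage from $e$ to $M$ sends $z^m$ to $x^{2m}/(4m+1)$. The numbers $c_m^2J_{2m}(\alpha_*)$, being products of moments, are the moments of a positive measure $\nu$ on $[0,1]$. Hence, up to a polynomial in $x^2$ of degree at most $N$, which does not affect $a_{N+1}$, the function $x^2M(x)$ equals
\[
\int\frac{x^2\,d\nu(s)}{1+zs}=\frac1{\alpha_*}\int\Big(1-\frac1{1+zs}\Big)\frac{d\nu(s)}{s},\qquad z=\alpha_*x^2=\rho_*\cos^2\frac\theta2.
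\]
Now (\ref{eq:cheb}), (\ref{eq:chi}), (\ref{eq:J0}) and $\kappa_N\geq c_N\geq1/(2\sqrt N)$ give
\[
|a_{N+1}|=\frac2{\alpha_*}\int\frac{\chi(\rho_*s)^{N+1}}{s\sqrt{1+\rho_*s}}\,d\nu(s)\geq\sigma^{N+1}c_N^2J_{2N}(0)\geq\frac{\sigma^{N+1}}{(4N+1)\sqrt N}.
\]
Comparison with (\ref{eq:holder}) shows that $\varepsilon\geq C_0\sigma^N/N$.~$\square$

One might hope that a different choice of radicals and logarithms gives convergence faster than geometric. The next theorem shows that it does not, even on a short segment far from the singularity.

\begin{theo}\label{th:geom}
Fix $0<k<1$ and a non-degenerate closed interval $I\subset(0,1)$. Let $f_1,\ldots,f_s$ be polynomials in finitely many algebraic functions of $\lambda$ and logarithms of algebraic functions of $\lambda$, all holomorphic near $I$. Then there is $c>0$ such that
\[
\sup_{\lambda\in I,\ B(\lambda)\neq0}\Big|F(\lambda,k)-\sum_{j=1}^s\frac{A_j(\lambda)}{B(\lambda)}f_j(\lambda)\Big|\geq c^{\,n}
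\]
for every $n\geq1$ and all complex polynomials $A_1,\ldots,A_s$ and $B\not\equiv0$ of degree at most $n$.
\end{theo}

\rem Inverse trigonometric functions count as logarithms here. For fixed $k$, our $F_N$ and the approximations of order $N$ from \cite{KS} all have this form with $n=\O(N)$. Step~1 below is Liouville's classical argument. The use of monodromy to control combinations with rational coefficients goes back at least to Yu.\,Ilyashenko and S.\,Yakovenko \cite{IY}.

\textbf{Proof.} 1. Let $X$ be the compact Riemann surface of the field generated by $\lambda$, the product $pr$ and all the algebraic functions involved. Let $y$ be a primitive element of this field over $\mathbb C(\lambda)$, of degree $d$. Choose a finite set $\Sigma\subset\mathbb C$ outside which the $d$ branches of $y$ are holomorphic and distinct, and the non-zero algebraic functions involved, including $pr$, have no zeros or poles. Let $X'$ be the part of $X$ over $\mathbb C\setminus\Sigma$.

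Along a loop in $X'$, $F$ and each logarithm change by an additive period. A linear combination of them without periods is single-valued on $X'$ and grows at most logarithmically at the punctures, so it is constant. We may therefore express all the logarithms affinely through some of them, $\ell_1,\ldots,\ell_h$, whose period homomorphisms are linearly independent.

Independence persists when $\ell_0=F$ is added. Otherwise $dF=\sum b_i\,dG_i/G_i$ with $G_i$ meromorphic on $X$, and after regrouping we may take the constants $b_i$ linearly independent over $\mathbb Q$. The differential $dF$ is holomorphic on $X$ and so has no residues. Then no $G_i$ has zeros or poles, whence $dF=0$, which is absurd. Thus the period vectors of $(\ell_0,\ldots,\ell_h)$ form an additive group that spans $\mathbb C^{h+1}$.

2. Let $g_1,\ldots,g_L$ be the products $y^i\ell_0^{m_0}\cdots\ell_h^{m_h}$ with $0\leq i<d$ and $m_0+\cdots+m_h\leq D$. For $D\geq1$ large enough, each $f_j$ is a combination of those products that are free of $\ell_0$, with rational coefficients having a common denominator $B_0$. Then
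\[
E:=B_0\Big(BF-\sum_jA_jf_j\Big)=\sum_{l=1}^LU_lg_l,
\]
where the $U_l$ are polynomials of degree at most $n+n_0$, with $n_0$ fixed, and one of them is $B_0B$.

Fix an interior point $\lambda_0\notin\Sigma$ of $I$. A superscript $\gamma$ will denote continuation along a loop $\gamma$ in $\mathbb C\setminus\Sigma$ based at $\lambda_0$. We claim that the vectors $(g_l^\gamma(\lambda_0))_l$ span $\mathbb C^L$. Suppose they all satisfy one linear relation. As $\gamma$ runs over the loops whose lifts end at a given point of $X'$, the value of $y$ is fixed and the values of $(\ell_0,\ldots,\ell_h)$ fill a coset of the period group. A polynomial vanishing on such a coset is zero. So in the relation the coefficient of each monomial in the $\ell$'s is a polynomial in $y$ of degree less than $d$ with $d$ distinct roots. The relation is therefore trivial, which proves the claim.

3. Choose loops $\gamma_1,\ldots,\gamma_L$ and a closed disc $\Delta\subset\mathbb C\setminus\Sigma$ centred at $\lambda_0$ on which $\det(g_l^{\gamma_i})\neq0$. Put $M=\max_l\max_\Delta|U_l|>0$ and $I'=I\cap\Delta$. The constants $C_1$, $C_2$, $\vartheta$ below do not depend on $n$, $A_j$ or $B$. By Cramer's rule,
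\[
M\leq C_1\max_i\max_\Delta|E^{\gamma_i}|.
\]
On the universal cover of $\mathbb C\setminus\Sigma$ take a relatively compact domain containing the initial lift of $\Delta$ and its translates by the $\gamma_i$. There $E$ is holomorphic, and $|E|\leq C_2^nM$ by Bernstein's lemma on the growth of polynomials. The two-constants theorem now gives $\vartheta\in(0,1)$ such that
\[
M\leq C_1\big(\max_{I'}|E|\big)^\vartheta(C_2^nM)^{1-\vartheta}.
\]
Hence $\max_{I'}|E|\geq c^nM$ for a suitable $c>0$. If $\varepsilon$ is the supremum in the theorem, then also $\max_{I'}|E|\leq\varepsilon\max_{I'}|B_0B|\leq\varepsilon M$. Thus $\varepsilon\geq c^n$.~$\square$

\rem\label{rm:dupl} The best base of the exponential does depend on the radicals admitted. Put $\lambda_0=\lambda$ and
\[
\lambda_{j+1}=\lambda_j\Big[\Big(1+\sqrt{1-\lambda_j^2}\Big)\Big(1+\sqrt{1-k^2\lambda_j^2}\Big)\Big]^{-1/2}.
\]
The duplication formula gives $F(\lambda,k)=2^jF(\lambda_j,k)$, so $\lambda_j\leq2^{-j}K(k)$. Since $k(1-k)K(k)^4$ is bounded, Theorem~\ref{th:first} applied at $(\lambda_j,k)$ has relative error at most $(C\,16^{-j})^N$ on all of $S$, with $C$ absolute. So no single base can be optimal for all the classes in Theorem~\ref{th:geom}. We have found the optimal one only for ${\cal A}_N$, and we do not know whether $N\sigma^{-N}{\cal E}_N$ has a limit.

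\paragraph{6. Results of computations.}
By (\ref{eq:rec}) and (\ref{eq:y}), the first two approximations from Theorem~\ref{th:first} are
\begin{equation}\label{eq:F1}
F_1=\frac{\sin(\varphi/2)}{\cos(\psi/2)}\cdot\frac{2\delta}{\sin\delta}\cdot\frac{\arctanh\sqrt\alpha}{\sqrt\alpha},
\end{equation}
\begin{equation}\label{eq:F2}
F_2=F_1-\frac{5\sin(\varphi/2)}{64\cos(\psi/2)}\cdot\frac{(3+2\alpha+3\alpha^2)J_0(\alpha)-6(1+\alpha)}{\alpha}\cdot\frac{(1+3\cot^2\delta)\delta-3\cot\delta}{\sin\delta}.
\end{equation}
On the whole of $S$ we have $F_2\leq F\leq F_1$. By (\ref{eq:err}), the relative errors of $F_1$, $F_2$ and $F_3$ never exceed $1.3\times10^{-2}$, $2\times10^{-4}$ and $3.1\times10^{-6}$, respectively. For small $|z|$ the recurrence (\ref{eq:rec}) suffers from cancellation, and it is better to use $J_n(z)=\sum_jc_jJ_{n+j}(0)z^j$.

Table~1 covers five of the test points of \cite{KS} and the point where $\rho$ is largest.
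{\small
\[
\begin{array}{|c|c|c|c|c|c|c|c|}
\hline
\lambda&k&\rho&F_1&u_1&u_2&\text{\cite{KS}, order 1}&\text{\cite{KS}, order 2}\\
\hline
.8&.8&6.1\times10^{-4}&1.01804&2.3\times10^{-4}&8.2\times10^{-8}&1.6\times10^{-2}&3.8\times10^{-3}\\
.9&.9&6.2\times10^{-4}&1.35348&3.1\times10^{-4}&1.1\times10^{-7}&1.2\times10^{-2}&1.5\times10^{-3}\\
.99&.99&1.5\times10^{-4}&2.47095&1.5\times10^{-4}&1.4\times10^{-8}&1.9\times10^{-3}&2.5\times10^{-5}\\
.95&.99&2.7\times10^{-5}&1.79508&1.8\times10^{-5}&3.0\times10^{-10}&4.1\times10^{-4}&5.5\times10^{-6}\\
.99&.95&1.6\times10^{-3}&2.15097&1.3\times10^{-3}&1.3\times10^{-6}&2.7\times10^{-3}&3.0\times10^{-5}\\
1&.5&1.9\times10^{-2}&1.69750&1.2\times10^{-2}&1.4\times10^{-4}&\text{--}&\text{--}\\
\hline
\end{array}
\]
}\textbf{Table~1.} \textsl{Rounded values for (\ref{eq:F1}) and (\ref{eq:F2}). By (\ref{eq:err}), $u_1$ and $u_2$ equal the absolute errors $F_1-F$ and $F-F_2$ up to a factor between $1-\rho$ and $1$. The last two columns give the smallest absolute errors reported for the same point in Tables~1 and~2 of \cite{KS}.}

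\end{document}
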